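\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\let\de=\delta
\let\vare=\varepsilon
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
\textbf{\Large The optimal delay bound for global attractivity in a nonautonomous Nicholson's equation with mixed monotonicities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a Nicholson's equation with several pairs of time-varying delays, we characterise, for all values of the coefficients, the exact bound on the feedback delays below which the positive equilibrium is globally attractive, whatever the remaining delays are. Above this bound, some continuous periodic delays produce a nonconstant periodic solution. For one pair of delays, the bound is $e^{-\de\sigma}\ge A\log\frac{A+2}{A+1}$ whenever $A=\log(p/\de)\ge1/2$. This formula extends to several pairs. We prove that it fails for $A\le1/4$, and give an explicit criterion for $A<1/2$ which is asymptotically sharp as $A\to0$.
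\end{abstract}

\section{Introduction}

In Nicholson's blowflies equation \cite{GBN}, the birth term is $px(t-\tau)e^{-ax(t-\tau)}$. If its two factors carry different delays, one arrives at
\[
x'(t)=-\de x(t)+px(t-\tau)e^{-ax(t-\sigma)},
\]
whose nonlinearity increases in one delayed variable and decreases in the other. For $p>\de$ and $\tau\ge\sigma$, El-Morshedy and Ruiz-Herrera \cite{ER19} proved that the positive equilibrium attracts all positive solutions if $(e^{\de\sigma}-1)\log(p/\de)\le1$. The case of variable delays was posed as a problem in \cite{BB}.

This paper concerns the equation
\begin{equation}\label{N}
x'(t)=\beta(t)\bigg(\sum_{j=1}^m p_jx(t-\tau_j(t))e^{-a_jx(t-\sigma_j(t))}-\de x(t)\bigg),\qquad t\ge t_0,
\end{equation}
where $p_j,a_j,\de>0$, the functions $\beta,\tau_j,\sigma_j$ are continuous, non-negative and bounded, and $\inf\beta>0$. Initial data are continuous, non-negative, and positive at $t_0$. If $p:=\sum_jp_j\le\de$, the population dies out \cite{LG}. We assume $p>\de$, so that $\sum_jp_je^{-a_jK}=\de$ defines a positive equilibrium $K$. It is a \emph{global attractor} if every solution tends to it. Put
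\[
a^+=\max_ja_j,\qquad a^-=\min_ja_j,\qquad
\zeta_M=\max_j\limsup_{t\to\infty}\int_{t-\sigma_j(t)}^t\beta(s)\,ds .
\]
The main theorem of Faria and Prates \cite{FP} states that $K$ is a global attractor if
\begin{equation}\label{old}
a^+/a^-<3/2\qquad\text{and}\qquad a^+K(e^{\de\zeta_M}-1)\le1 .
\end{equation}
Their proof uses an auxiliary difference equation with negative Schwarzian derivative. Faria \cite{F} later extended this method to time-dependent coefficients and removed superfluous hypotheses of \cite{FP}, estimating all the exponentials in terms of $a^+$. Nonautonomous equations with one pair of delays are also treated in \cite{ER24}.

Our aim is to find the best criterion that involves only the coefficients and $\zeta_M$. To describe the answer, set
\begin{equation}\label{f}
q_j=\frac{p_je^{-a_jK}}{\de},\quad A_j=a_jK,\quad f(y)=\sum_jq_je^{A_j(1-y)},\quad \bar A=\sum_jq_jA_j .
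\end{equation}
Thus $f(1)=1$ and $\bar A=-f'(1)\le a^+K$; for $m=1$, $\bar A=\log(p/\de)$. Define also
\begin{equation}\label{Gamma}
\omega(s)=\frac1{\log(1+1/s)}-s,\qquad
\Gamma(A)=\begin{cases}1+\omega(A+1),&A\ge1/2,\\ 1+\omega(A),&0<A<1/2.\end{cases}
\end{equation}
The number $\omega(s)$ is the mean of $\theta\in[0,1]$ for the weight $1/(s+\theta)$, so $\omega$ increases from $0$ to $1/2$. In particular $1<\Gamma<3/2$, and $\Gamma(A)>1.457$ for $A\ge1/2$.

We obtain a number $\zeta^*$, depending only on $f$, such that $K$ is a global attractor if $\de\zeta_M<\zeta^*$, while counterexamples exist under any larger bound. We then show that \eqref{old} can be replaced by the single condition
\[
a^+K(e^{\de\zeta_M}-1)\le\Gamma(a^+K),
\]
and that $a^+K$ may be lowered to $\bar A$ if $a^+/a^-\le2+\sqrt3$. In the latter case, for $\bar A\ge1/2$ the criterion is optimal:
\begin{equation}\label{closed}
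e^{-\zeta^*}=\bar A\log\frac{\bar A+2}{\bar A+1}.
\end{equation}
Formula \eqref{closed} describes oscillations of small amplitude, and one might expect it to hold for every $\bar A$. We disprove this, already for $m=1$.

The estimates below belong to the tradition of the $3/2$-theorems of Wright \cite{W} and Yorke \cite{Y}. The use of rational majorants for functions with negative Schwarzian derivative is due to Liz, Tkachenko and Trofimchuk \cite{LTT}, whose sharp criterion applies to Nicholson's equation with equal delays. The reduction to $a^+$ and the treatment of time-dependent coefficients follow \cite{F}.

Section 2 characterises $\zeta^*$. Section 3 contains the explicit criteria, their sharpness and examples. Section 4 lists what remains open.

\section{Extremal solutions and the delay threshold}

Every solution of \eqref{N} is defined on $[t_0,\infty)$ and satisfies $0<\liminf x(t)\le\limsup x(t)<\infty$, see \cite[Theorem 2.1]{FP} or \cite[Theorem 2.1]{F}. We take $\de\int_{t_0}^t\beta$ as the new time and $y=x/K$ as the new unknown. Keeping the names of the delays, we get for large $t$
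\begin{equation}\label{y}
y'(t)=-y(t)+\sum_jq_j\,y(t-\tau_j(t))\,e^{A_j(1-y(t-\sigma_j(t)))},
\end{equation}
where now $\max_j\limsup\sigma_j(t)=\de\zeta_M$.

For $\zeta>0$ and $0<l<1<L$, let $Y,Z$ solve, for $t>0$,
\begin{align*}
Y'(t)&=-Y(t)+Lf(Y(t-\zeta)),& Y&\equiv l\ \text{ on }(-\infty,0],\\
Z'(t)&=-Z(t)+lf(Z(t-\zeta)),& Z&\equiv L\ \text{ on }(-\infty,0].
\end{align*}
Until $Y$ reaches $1$ we have $Y'\ge L-1$, so it does so at a first time $T_+$. On $[0,T_++\zeta]$ the function $e^t(Y(t)-L)$ is strictly increasing, and so is $Y$ as long as $Y\le L$. Symmetrically, $Z$ decreases to $1$ at a first time $T_-$, and $e^t(Z(t)-l)$ is strictly decreasing on $[0,T_-+\zeta]$. We call $(l,L)$ a \emph{$\zeta$-admissible pair} if
\[
Y(T_++\zeta)\ge L\qquad\text{and}\qquad Z(T_-+\zeta)\le l,
\]
and define
\begin{equation}\label{zstar}
\zeta^*=\inf\{\zeta>0:\ \text{there is a $\zeta$-admissible pair}\}.
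\end{equation}
It will follow from Section 3 that $0<\zeta^*<\infty$.

\begin{thm}\label{T1}
Let $p_j,a_j,\de>0$ be arbitrary, with $p>\de$.
\begin{itemize}
\item[(a)] If $\de\zeta_M<\zeta^*$, then $K$ is a global attractor of \eqref{N}.
\item[(b)] For every $\zeta>\zeta^*$ there are continuous periodic delays $\tau,\sigma\ge0$, with $\de\sigma\le\zeta$, such that \eqref{N} with $\beta\equiv1$, $\tau_j=\tau$, $\sigma_j=\sigma$ has a nonconstant positive periodic solution.
\end{itemize}
\end{thm}

The two assertions follow at once from the next two lemmas.

\begin{lem}\label{Lnec}
Let $\zeta>0$, $\zeta\ge\de\zeta_M$, and let $y$ be a solution of \eqref{y} which does not tend to $1$. Then $l=\liminf y$ and $L=\limsup y$ form a $\zeta$-admissible pair.
\end{lem}

\begin{proof}
Take $t_n\to\infty$ with $y(t_n)\to L$. Since $y'$ is bounded, a subsequence of $y(t_n+\cdot)$ converges locally uniformly to a Lipschitz function $w:\R\to[l,L]$ with $w(0)=L$. For each $\vare>0$ and large $t$ we have $y'+y\le(L+\vare)f(\min_{[t-\zeta-\vare,t]}y)$. Integrating and passing to the limit,
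\begin{equation}\label{w}
w'(t)+w(t)\le Lf\Big(\min_{[t-\zeta,t]}w\Big)\quad\text{a.e. on }\R .
\end{equation}
In the same way there is a limit function which takes the value $l$ and satisfies the reverse inequality, with $lf(\max_{[t-\zeta,t]}w)$ on the right.

\emph{Step 1: $l<1<L$.} Suppose $L>1$. If $w>1$ on $[-\zeta,0]$, then \eqref{w} gives $w'<0$ a.e. near $0$, contradicting $w\le w(0)$. Hence there is a last $t_1\in[-\zeta,0)$ with $w(t_1)=1$. If $l\ge1$, then $e^t(w-L)$ would be non-increasing, which gives $w(0)<L$. So $L>1$ implies $l<1$. Symmetrically, $l<1$ implies $L>1$, and one of these two inequalities holds by hypothesis.

\emph{Step 2.} Translate $w$ so that $t_1=T_+$. Then $w(T_+)=1$, $w\ge1$ on $[T_+,t_2]$ and $w(t_2)=L$, for some $t_2\le T_++\zeta$. We claim that $w\ge Y$ on $(-\infty,T_+]$.

Let $d\in[0,T_+]$ be the least number such that $w(t)\ge Y(t-d)$ for all $t\le T_+$; the value $T_+$ has this property. Suppose $d>0$. As $Y$ is non-decreasing up to $T_+$, we have $\min_{[t-\zeta,t]}w\ge Y(t-d-\zeta)$ for $t\le T_+$. By \eqref{w}, $e^t(w(t)-Y(t-d))$ is non-increasing on $[d,T_+]$. It is positive at $T_+$, hence on all of $[d,T_+]$. By continuity, $w(t)>Y(t-d')$ on $[d',T_+]$ for $d'<d$ close to $d$. Also $w(t)\ge l=Y(t-d')$ for $t\le d'$. This contradicts the choice of $d$.

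\emph{Step 3.} For $t\in[T_+,t_2]$ we now have $\min_{[t-\zeta,t]}w\ge Y(t-\zeta)$, so \eqref{w} gives $w\le Y$ on this interval. Thus $Y(t_2)\ge L$, and therefore $Y(T_++\zeta)\ge L$. Reversing the inequalities in Steps 2 and 3 yields $Z(T_-+\zeta)\le l$.
\end{proof}

\begin{lem}
Let $(l,L)$ be $\zeta$-admissible and $\vare>0$ be small. There are continuous periodic functions $\tau\ge0$ and $0\le\sigma\le\zeta+3\vare$ such that
$y'(t)=-y(t)+y(t-\tau(t))f(y(t-\sigma(t)))$
has a periodic solution with range $[l,L]$.
\end{lem}

\begin{proof}
Let $P_+\le T_++\zeta$ be the first time with $Y=L$, and $P_-\le T_-+\zeta$ the first time with $Z=l$. Take $\vare<\min\{\zeta,P_+-T_+,P_--T_-\}$. Divide $\R$ into consecutive intervals, called rising and falling arcs, of lengths $P_++\vare$ and $P_-+\vare$ alternately. Let $E$ be the set of their endpoints, and put $\chi(t)=\min\{1,\operatorname{dist}(t,E)/\vare\}$.

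We describe the construction on a rising arc, with left endpoint $0$. On falling arcs, $Y,L$ are replaced by $Z,l$ and the inequalities between values of $y$ are reversed. Put $\varphi(t)=\int_0^t\chi$ and $y=Y\circ\varphi$. The resulting function $y$ is $C^1$, has period $\Pi=P_++P_-+2\vare$, and maps each arc bijectively onto $[l,L]$. Moreover
\[
y'+y=(1-\chi)y+\chi Lf(Y(\varphi-\zeta)).
\]
Define $\eta(t)$ and $\rho(t)$ by
\[
f(\eta)=1-\chi+\chi f(Y(\varphi-\zeta)),\qquad y'+y=\rho f(\eta).
\]
Then $Y(\varphi-\zeta)\le\eta\le1$, and $\rho$ is a convex combination of $y$ and $L$. On $E$ we have $\eta=1$ and $\rho=y$. Hence $\eta,\rho$ are continuous and periodic on $\R$, with values in $[l,L]$.

Let $t-\tau(t)$ be the point where $y=\rho(t)$ in the arc lying one period before that of $t$. Then $\tau=\Pi$ on $E$, and $\tau$ is continuous, periodic and non-negative.

Let $t-\sigma(t)$ be the point where $y=\eta(t)$, taken in the preceding arc if $t\le\vare$, and in the arc of $t$ if $t\ge\vare$. The two choices agree at $t=\vare$, since $\eta(\vare)=l$. At a point of $E$, the definitions from both sides give the last earlier time with $y=1$. So $\sigma$ is continuous and periodic. It is non-negative because $\eta\le y$ for $t\ge\vare$: either $\chi=1$ and $\eta=Y(\varphi-\zeta)$, or $t$ is near the end of the arc and $y\ge1$.

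Finally, $\int_{t-\sigma(t)}^t\chi\le\zeta+\vare$. For $t\le\vare$ this follows from $\eta\le1$ and $P_--T_-\le\zeta$, and for $t\ge\vare$ from $\eta\ge Y(\varphi-\zeta)$. Since $1-\chi$ has integral $\vare$ over each arc, $\sigma\le\zeta+3\vare$.
\end{proof}

\section{Global attractivity of the positive equilibrium}

We now evaluate the threshold. Recall the notation \eqref{f} and \eqref{Gamma}.

\begin{thm}\label{T2}
Assume one of the following:
\begin{itemize}
\item[(i)] $a^+/a^-\le2+\sqrt3$ and $A=\bar A$;
\item[(ii)] $A\ge a^+K$, with no restriction on $a^+/a^-$.
\end{itemize}
Then there is no $\zeta$-admissible pair with $A(e^\zeta-1)\le\Gamma(A)$. Consequently, $K$ is a global attractor of \eqref{N} if
\[
A(e^{\de\zeta_M}-1)\le\Gamma(A).
\]
For $A\ge1/2$, this condition reads $e^{-\de\zeta_M}\ge A\log\frac{A+2}{A+1}$.
\end{thm}

\begin{thm}\label{T3}
Let $C^*=\bar A(e^{\zeta^*}-1)$.
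\begin{itemize}
\item[(a)] Always $C^*\le1+\omega(\bar A+1)$. Equality, that is \eqref{closed}, holds if $a^+/a^-\le2+\sqrt3$ and $\bar A\ge1/2$.
\item[(b)] If $m=1$ and $\bar A\le1/4$, then $C^*<1+\omega(\bar A+1)$.
\item[(c)] If $m=1$ and $\lambda:=\log(1+1/\bar A)>3/2$, then
\[
1+\frac1\lambda-\bar A=\Gamma(\bar A)\le C^*\le1+\frac1{\lambda-3/2}.
\]
\end{itemize}
\end{thm}

Thus, for $m=1$, the constant $1$ in \eqref{old} is never optimal. The optimal constant tends to $3/2$ as $\bar A\to\infty$, and equals $1+(1+o(1))/\log(1/\bar A)$ as $\bar A\to0$.

\subsection{Auxiliary estimates}

Write $L=1+u$, $l=1-v$, $X=e^\zeta-1$, $C=AX$, and
\begin{gather*}
\psi(z)=f(1-z)-1,\qquad \psi_-(z)=-\psi(-z),\\
B_+=u+(1+u)\psi(v),\qquad B_-=v+(1-v)\psi_-(u).
\end{gather*}
Given $A>0$, define
\begin{equation}\label{Phi}
\Phi(u,v)=\int_0^1\frac{d\theta}{A+R(\theta)},\qquad
R(\theta)=\frac{u+\psi^{-1}(A\nu\theta)}{(1+u)\nu},\qquad \nu=\frac{\psi(v)}A .
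\end{equation}

\begin{lem}\label{Lint}
A $\zeta$-admissible pair satisfies
\begin{align}
\frac u{1+u}&\le(1+X)\int_0^X\frac{\psi(\min\{v,B_+t\})}{(1+t)^2}\,dt,\label{U}\\
\frac v{1-v}&\le(1+X)\int_0^X\frac{\psi_-(\min\{u,B_-t\})}{(1+t)^2}\,dt.\label{D}
\end{align}
Conversely, \eqref{U} and \eqref{D} imply admissibility if $v\le B_+X$ and $u\le B_-X$. Moreover, for any smooth increasing $\psi$ with $\psi(0)=0$:
\begin{itemize}
\item[] if $v\le B_+X$, then \eqref{U} is equivalent to $\Phi(u,v)\ge1/(A+C)$;
\item[] if $u\le B_-X$, then \eqref{D} is equivalent to $\Phi(-v,-u)\ge1/(A+C)$.
\end{itemize}
\end{lem}

\begin{proof}
On $[0,T_+]$ we have $Y'+Y\le Lf(l)=1+B_+$. Hence
\[
1-Y(T_+-r)\le\min\{v,B_+(e^r-1)\},\qquad r\ge0.
\]
Equality holds if $T_+\le\zeta$, that is, if $v\le B_+X$. By variation of constants,
\[
Y(T_++\zeta)-L=-ue^{-\zeta}+L\int_0^\zeta e^{-r}\psi\big(1-Y(T_+-r)\big)\,dr .
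\]
The substitution $t=e^r-1$ gives \eqref{U} and its converse.

If $v\le B_+X$, integration by parts turns the right side of \eqref{U} into
$(1+X)\int_0^v\frac{B_+\psi'(z)}{B_++z}\,dz-\psi(v)$. Since $\frac u{1+u}+\psi(v)=\frac{B_+}{1+u}$, inequality \eqref{U} becomes
\[
\frac A{A+C}=\frac1{1+X}\le\int_0^v\frac{\psi'(z)\,dz}{\psi(v)+(u+z)/(1+u)} .
\]
Putting $\psi(z)=A\nu\theta$, the last integral is $A\Phi(u,v)$. The computations for $Z$ are the same.
\end{proof}

\begin{lem}\label{Lenv}
Under (i) or (ii), there is $\mu\in[A/2,3A/4]$ such that
\[
\psi(z)\le\frac{Az}{1-\mu z}\quad(0\le z<1/\mu),\qquad \psi_-(z)\le\frac{Az}{1+\mu z}\quad(z\ge0).
\]
\end{lem}

\begin{proof}
Assume (i). For positive weights $c_j$, the Cauchy--Schwarz and Kantorovich inequalities give
\[
1\le\frac{(\sum c_j)(\sum c_jA_j^2)}{(\sum c_jA_j)^2}\le\frac{(a^++a^-)^2}{4a^+a^-}\le\frac32 .
\]
With $c_j=q_j$, we see that $\mu=\psi''(0)/(2A)$ lies in $[A/2,3A/4]$. With $c_j=q_jA_je^{A_jz}$, we get $\psi'\psi'''\le\frac32(\psi'')^2$, so $(\psi')^{-1/2}$ is convex. It therefore lies above its tangent $A^{-1/2}(1-\mu z)$. Hence $\psi'(z)\le A(1-\mu z)^{-2}$ for all $z<1/\mu$, and integration gives both bounds.

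Under (ii), $\psi$ and $\psi_-$ can only increase on $[0,\infty)$ when every $A_j$ is replaced by $A$. Then the case $m=1$ of (i) applies.
\end{proof}

Let $c=A+1$. Denote by $\langle\cdot\rangle$ the mean over $\theta\in[0,1]$ for the probability density $c(c+1)(c+\theta)^{-2}$, and put $M_i=\langle\theta^i\rangle$. Then
\begin{equation}\label{mom}
M_1=c(c+1)\log(1+1/c)-c,\qquad M_2=c(1-2M_1).
\end{equation}
Each $M_i$ increases with $c$, towards $1/(i+1)$. Set
\begin{equation}\label{kappa}
\kappa=\begin{cases}M_1+\mu M_2,&A\ge1/2,\\ \omega(A),&A<1/2,\end{cases}\qquad k=1+\mu+\kappa .
\end{equation}
The hyperbola $1/v-1/u=k$ is invariant under $(u,v)\mapsto(-v,-u)$. We shall show that it separates the solutions of \eqref{U} from those of \eqref{D}. On this hyperbola, and for $\psi(z)=Az/(1-\mu z)$, we have $1/u=1/\nu-1-\kappa$, and the function $R$ in \eqref{Phi} equals
\[
R_\nu(\theta)=\frac1{1-\kappa\nu}\Big(1+\frac{W\theta}{1+\mu\nu\theta}\Big),\qquad W=1-(1+\kappa)\nu .
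\]

\begin{lem}\label{Lkey}
Let $A>0$, $A/2\le\mu\le3A/4$, $C=\Gamma(A)$ and $X=C/A$. Then
\begin{gather}
\int_0^1\frac{d\theta}{A+R_\nu(\theta)}<\frac1{A+C}\qquad\text{for }-\frac1A\le\nu<\frac1{1+\kappa},\ \nu\ne0,\label{Ka}\\
(1+X)\int_0^X\frac{At\,dt}{(1+\mu t)(1+t)^2}<\frac1{A+\kappa}.\label{Kb}
\end{gather}
\end{lem}

\begin{proof}
Put $S=1+A(1-\kappa\nu)$ and $N(\theta)=S(1+\mu\nu\theta)+W\theta$. In the range considered, $W$, $1-\kappa\nu$, $1+\mu\nu\theta$ and $N$ are positive, and
\[
A+R_\nu(\theta)=\frac{N(\theta)}{(1-\kappa\nu)(1+\mu\nu\theta)} .
\]

\emph{Case 1: $A\ge1/2$.} Here $c\ge3/2$, $\mu\ge1/4$ and $1/(A+C)=\int_0^1d\theta/(c+\theta)$.

\emph{Step 1.} We have
\begin{equation}\label{kb}
\tfrac25+\tfrac14\mu\le\kappa\le\tfrac25(1+\mu).
\end{equation}
The first bound holds because $M_1=0.415\ldots$ and $M_2=0.253\ldots$ at $c=3/2$. For the second, \eqref{mom} gives
\[
\kappa=\tfrac12+\tfrac12M_2(A-1/c)+M_2(\mu-A/2),\qquad M_2<\tfrac13 .
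\]
So it suffices to check that $\frac12+\frac16\max\{0,A-1/c\}\le\frac25+\frac A5$. This follows from $A\ge1/2$ and $c+5/c\ge4$.

\emph{Step 2.} Let $P(\theta)=\theta+\mu\theta^2-\kappa$, so that $\langle P\rangle=0$, and let $\gamma=(c+\kappa)/S-c\mu$. Expanding, one finds
\[
\frac1{A+R_\nu}-\frac1{c+\theta}=\frac{\nu P-\kappa\mu\nu^2\theta(1+\theta)}{(c+\theta)N},\qquad
\frac{c+\theta}N-\frac cS=\frac{\nu\gamma\theta}N .
\]
Subtract from the first expression the function $\nu cP/(S(c+\theta)^2)$, whose integral is zero. We obtain
\begin{equation}\label{id}
\int_0^1\frac{d\theta}{A+R_\nu}-\int_0^1\frac{d\theta}{c+\theta}
=\nu^2\int_0^1\frac{\theta\,Q(\theta)}{(c+\theta)^2N(\theta)}\,d\theta,
\end{equation}
where $Q=\gamma P-\kappa\mu(1+\theta)(c+\theta)$.

Both $P$ and $\theta/N$ increase, so $\langle\theta P/N\rangle\ge0$ by Chebyshev's inequality. Hence \eqref{id} is negative if $\gamma\le0$.

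Suppose $\gamma>0$. The slope of $N$ is $S\mu\nu+W=S(1-\nu\gamma)/c$, which is positive for either sign of $\nu$. So the weight $1/((c+\theta)^2N)$ decreases. The functions $P/\theta$ and $\theta/((1+\theta)(c+\theta))$ increase on $(0,1]$, so $Q$ changes sign at most once, from negative to positive. It therefore suffices to prove that
\[
12\int_0^1\theta Q\,d\theta=\gamma(4+3\mu-6\kappa)-\kappa\mu(10c+7)<0 .
\]
Since $\nu<1/(1+\kappa)$, we have $S>(c+\kappa)/(1+\kappa)$. Then \eqref{kb} gives
\begin{gather*}
\gamma\le1+\kappa-c\mu\le\tfrac75-\tfrac{11}{10}\mu\le\tfrac98,\\
4+3\mu-6\kappa\le\tfrac85+\tfrac32\mu<8\mu,\qquad \kappa(10c+7)\ge22\cdot\tfrac{37}{80}>10 .
\end{gather*}
This proves \eqref{Ka}.

\emph{Step 3.} The left side of \eqref{Kb} increases with $X$, so we may replace $X$ by $3/(2A)$. After the substitution $\frac t{1+t}=\frac{X\theta}{1+X}$, it equals $\frac94/\Theta(A+\frac32,A+\frac32\mu)$, where
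\[
\Theta(d_0,d_1)=\bigg(\int_0^1\frac{\theta\,d\theta}{(1-\theta)d_0+\theta d_1}\bigg)^{-1}.
\]
Weighted harmonic means are concave and homogeneous, so $\Theta$ is superadditive. Now
\[
(A+\tfrac32,A+\tfrac32\mu)=(2,\tfrac78)+(A-\tfrac12)(1,\tfrac74)+(\mu-\tfrac A2)(0,\tfrac32),
\]
and
\begin{gather*}
\Theta(2,\tfrac78)=\frac{9/8}{\frac{16}9\log\frac{16}7-1}=2.39\ldots>\tfrac94,\\
\Theta(1,\tfrac74)=\frac{3/4}{1-\frac43\log\frac74}=2.95\ldots>\tfrac94\cdot\tfrac65,\qquad
\Theta(0,\tfrac32)=\tfrac32>\tfrac94\cdot\tfrac25 .
\end{gather*}
Thus $\Theta(A+\frac32,A+\frac32\mu)>\frac94(A+\frac25+\frac25\mu)\ge\frac94(A+\kappa)$, which gives \eqref{Kb}.

\smallskip
\emph{Case 2: $A<1/2$.} Now $C=1+\kappa$, $\kappa<\omega(1/2)<5/12$ and $\mu<3/8$. We have
\[
\frac1{A+C}-\frac1{A+R_\nu}=\frac W{A+C}\cdot\frac{(1-\kappa\mu\nu)\theta-\kappa}{N}.
\]
So \eqref{Ka} is equivalent to $1/\bar\theta+\mu\nu<1/\kappa$, where $\bar\theta$ is the mean of $\theta$ for the weight $1/(1+r\theta)$ and $r=\mu\nu+W/S$. Note that $\bar\theta$ decreases with $r$, and $\bar\theta=\omega(1/r)$ for $r>0$.

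If $-1/A\le\nu<0$, then $AW\le S$, so $r<1/A$ and $\bar\theta>\omega(A)=\kappa$, as required.

If $\nu>0$, the inequality $\log(1+r)\le r(6+r)/(6+4r)$, checked by differentiation, gives $1/\bar\theta\le2+r/3$. Using $S>1$, $4\mu<3/2$ and $\nu<1/C$, we get
\[
\frac1{\bar\theta}+\mu\nu\le2+\frac{1-C\nu+\frac32\nu}3\le2+\frac1{2(1+\kappa)}<\frac1\kappa .
\]
The last step holds since $4\kappa^2+3\kappa<2$.

Finally, $At/(1+\mu t)<\min\{At,1\}$ on $(0,X]$, because $(A-\mu)X\le C/2<1$. Since $X>1/A$ and $\log(1+1/A)=1/(A+\kappa)$, the left side of \eqref{Kb} is less than
\[
(1+X)\int_0^X\frac{\min\{At,1\}}{(1+t)^2}\,dt=(A+C)\log(1+1/A)-1=\frac1{A+\kappa}.\qedhere
\]
\end{proof}

\subsection{The sufficient condition}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that there is a $\zeta$-admissible pair with $A(e^\zeta-1)\le\Gamma(A)$. The right sides of \eqref{U} and \eqref{D} increase with $X$, so both inequalities hold with $X=C/A$, $C=\Gamma(A)$. Take $\mu$ from Lemma \ref{Lenv} and $\kappa,k$ from \eqref{kappa}.

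\emph{Step 1: $1/v-1/u>k$.} Let $g(z)=Az/(1+\mu z)$ and $B=v+(1-v)g(u)$. We have $\psi_-\le g$ and $B_-=1-lf(L)\le\min\{1,B\}$. So \eqref{D} gives
\begin{equation}\label{DF}
\frac v{1-v}\le F:=(1+X)\int_0^X\frac{g(\min\{u,t,Bt\})}{(1+t)^2}\,dt .
\end{equation}
For fixed $u$, $F$ is a concave non-negative function of $v\in[0,1]$, so $F/v$ is non-increasing. Hence \eqref{DF} remains true when $v$ is decreased. It is thus enough to show that \eqref{DF} fails on the hyperbola $1/v=\xi+k$, where $\xi=1/u>0$. There,
\[
\frac{1-v}v=\xi+\mu+\kappa,\qquad g(u)=\frac A{\xi+\mu},\qquad
\frac1B=\frac{(\xi+k)(\xi+\mu)}{(1+A)(\xi+d)},
\]
with $d=\mu+A\kappa/(1+A)$. Since $\mu<d<k$, the function $1/B$ is concave in $\xi$. It equals $1$ at $\xi_0=A-\mu>0$, and $B<1$ for $\xi>\xi_0$. Put
\[
H(b)=\bigg((1+X)\int_0^X\frac{A\,dt}{(\mu+b/t)(1+t)^2}\bigg)^{-1},\qquad b>0.
\]
This function is increasing and concave, being a weighted harmonic mean of increasing affine functions. We have $1/F\ge\max\{H(1),H(1/B)\}$, and \eqref{Kb} says that $H(1)>\xi_0+\mu+\kappa$. We must prove that $1/F>\xi+\mu+\kappa$.

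(1) If $\xi\le\xi_0$, this follows from $1/F\ge H(1)$.

(2) If $\xi>\xi_0$ and $u\le BX$, then \eqref{DF} is \eqref{D} for $\psi(z)=Az/(1-\mu z)$. It fails by Lemma \ref{Lint} and \eqref{Ka}, applied with $\nu=-1/(\xi+\mu)\in(-1/A,0)$.

(3) Let $\xi>\xi_0$ and $u>BX$, that is, $\xi BX<1$. As $\xi\to\infty$ we have $\xi BX\to(1+A)X>1$, so $\xi BX=1$ at some point $\xi_1$ to the right of $\xi$. At $\xi_1$ we have $1/F=H(1/B)$, and (2) applies. Thus the concave function $H(1/B)-\xi-\mu-\kappa$ is positive at $\xi_0$ and at $\xi_1$. It is therefore positive at $\xi$.

\emph{Step 2.} By Step 1, $v<1/k<1/\mu$ and $u>u_0:=(1/v-k)^{-1}$. By Lemma \ref{Lenv}, \eqref{U} still holds when $\psi$ is replaced by $Az/(1-\mu z)$, also in $B_+$. For this function $B_+X\ge AvX>v$, so $\Phi(u,v)\ge1/(A+C)$ by Lemma \ref{Lint}. In \eqref{Phi}, $R$ increases with $u$, since $\psi^{-1}(A\nu\theta)\le v<1$. Hence $\Phi(u_0,v)\ge1/(A+C)$. But $(u_0,v)$ lies on the hyperbola, with $1/\nu=1/v-\mu>1+\kappa$. This contradicts \eqref{Ka}.

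The global attractivity now follows from Lemma \ref{Lnec}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $A=\bar A$. The lower bounds for $C^*$ come from Theorem \ref{T2}. For the upper bounds we construct admissible pairs by Lemma \ref{Lint}.

(a) Let $C>1+\omega(A+1)$ and $u=v\to0^+$. Then $B_\pm X/u\to(1+A)X>1$. Both $\Phi(u,u)$ and $\Phi(-u,-u)$ tend to $\int_0^1d\theta/(c+\theta)>1/(A+C)$. So the pair is admissible for small $u$.

(b) Take $\mu=A/2$, $\kappa=M_1+\mu M_2$, $k=1+\mu+\kappa$ and $C=1+\omega(A+1)$. With this $\kappa$, identity \eqref{id} holds for every $A>0$. Now $\psi(z)=e^{Az}-1$, so
\[
\psi^{-1}(Az)=\frac z{1+\mu z}+\frac{A^2}{12}z^3+O(z^4).
\]
On the hyperbola $1/v-1/u=k$ this gives $R=R_\nu+\frac{A^2}{12}(1+\theta^3)\nu^2+O(\nu^3)$ as $\nu\to0$, from either side. By \eqref{id},
\[
\Phi(u,v)-\frac1{A+C}=\frac{\Sigma\,\nu^2}{c(c+1)}+O(\nu^3),
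\]
where
\[
\Sigma=\Big(1+\frac\kappa c-c\mu\Big)\Big\langle\frac{\theta P}{c+\theta}\Big\rangle-\kappa\mu(M_1+M_2)-\frac{A^2}{12}(1+M_3).
\]
For $A\le1/4$ we have $c\le5/4$ and $\mu\le1/8$. Evaluating \eqref{mom} at $c=5/4$ gives $M_1<0.4032$, $M_3<M_2<0.2422$ and $\kappa<0.434$. So the two subtracted terms add up to less than $0.042$.

Next, $M_1/c=(c+1)\log(1+1/c)-1$ decreases with $c$, so it exceeds $0.3225$. Hence
\[
1+\frac\kappa c-c\mu=1+\frac{M_1}c-\mu(c-1+2M_1)>1.19 .
\]
Since $\langle P\rangle=0$, the mean $\langle\theta P/(c+\theta)\rangle$ is the covariance of $\theta/(c+\theta)$ and $\theta+\mu\theta^2$. It is at least the covariance of $\theta/(c+\theta)$ and $\theta$, which equals
\[
c\Big(\big(c+\tfrac12\big)\log\big(1+\tfrac1c\big)-1\Big)=\sum_{i\ge1}\frac c{(2i+1)(2c+1)^{2i}} .
\]
This decreases for $c\ge1$ and exceeds $0.0357$ at $c=5/4$. As $1.19\cdot0.0357>0.042$, we get $\Sigma>0$.

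Therefore, at a point of the hyperbola with $u,v>0$ small, both $\Phi(u,v)$ and $\Phi(-v,-u)$ exceed $1/(A+C)$. As in (a), also $v<B_+X$ and $u<B_-X$. These strict inequalities persist for slightly smaller $X$, which proves (b).

(c) Take $C=1+1/(\lambda-3/2)$, $v=1/C$ and $u=1/A$. Since $\psi(v)\ge Av$, we have $B_+X\ge v$ and $R\le1/\nu\le1/v=C$. So \eqref{U} holds. Since $B_-\ge v$, we have $B_-X\ge vX=u$, and for $0\le t\le X$
\[
\psi_-(\min\{u,B_-t\})\ge1-e^{-t/X}\ge\frac tX-\frac{t^2}{2X^2}.
\]
Using $\int_0^Xt^2(1+t)^{-2}dt\le X^2/(1+X)$, the right side of \eqref{D} is at least
\[
\frac{1+X}X\log(1+X)-\frac32\ge\lambda-\frac32=\frac v{1-v}.
\]
Hence the pair is admissible.
\end{proof}

\begin{rmk}
Some restriction on $a^+/a^-$ is needed in Theorem \ref{T2}(i). Let
\[
f_n(y)=(1-n^{-2})e^{1-y}+n^{-2}e^{n(1-y)},
\]
so that $\bar A\to1$, and take $X=1$. For $f(y)=e^{1-y}$, $A=1$ and $u=2v\to0^+$, we have $B_-/v\to3$ and $\Phi(-v,-u)\to\log(5/3)>1/2$. So, for a fixed small $v$, both $u<B_-X$ and \eqref{D} hold strictly, and they persist for $f_n$ with $n$ large. For such $n$, \eqref{U} and $v\le B_+X$ also hold, because $f_n(1-v)\to\infty$. Thus $\zeta^*\le\log2$, whereas the value given by \eqref{closed} tends to $0.90\ldots$.
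\end{rmk}

\subsection{Time-dependent coefficients and an example}

The same constant $\Gamma$ works for the equation studied in \cite{F},
\begin{equation}\label{gen}
x'(t)=\sum_{j=1}^mp_j(t)x(t-\tau_j(t))e^{-a_j(t)x(t-\sigma_j(t))}-\de(t)x(t).
\end{equation}
Here the delays are as before, the coefficients are continuous and positive, the $a_j$ are bounded and bounded away from zero, and $\int^\infty\de=\infty$.

\begin{cor}
Let $x,x^*$ be solutions of \eqref{gen} which are bounded and bounded away from zero. Put $D=\de+(x^*)'/x^*$ and
\[
A=\max_j\limsup_{t\to\infty}a_j(t)x^*(t-\sigma_j(t)),\qquad
\zeta=\max_j\limsup_{t\to\infty}\int_{t-\sigma_j(t)}^tD(s)\,ds .
\]
If $A(e^\zeta-1)\le\Gamma(A)$, then $x(t)-x^*(t)\to0$.
\end{cor}

\begin{proof}
We have $D>0$ and $\int^\infty D=\infty$. As in \cite[Lemma 3.1]{F}, put $y=x/x^*$. In the time $\int^tD$, $y$ satisfies \eqref{y} with variable weights $q_j\ge0$ of sum $1$, and with $A_j=a_j(t)x^*(t-\sigma_j(t))$. The $A_j$ are eventually bounded below by some $A_0>0$.

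Repeat the proof of Lemma \ref{Lnec}. In \eqref{w}, replace $f$ by the maximum of $e^{A(1-y)}$ and $e^{A_0(1-y)}$; in the reverse inequality, use their minimum. These functions coincide with $e^{A(1-y)}$ on $[l,1]$ and $[1,L]$ respectively, and only those values enter the definition of admissibility. So if $y\not\to1$, there is an admissible pair for $f(y)=e^{A(1-y)}$. Theorem \ref{T2} excludes this.
\end{proof}

\begin{exmp}
Consider the example from \cite{FP} with $m=2$, $p_1=\frac3{50}e^4$, $p_2=\frac1{25}e^5$, $a_1=\frac45$, $a_2=1$ and $\de=0.1$. Here $K=5$ and $\bar A=4.4$. Condition \eqref{old} requires $\zeta_M\le1.82\ldots$, and a refinement in \cite{FP} reaches $\zeta_M\le2.04\ldots$. By Theorem \ref{T2}, $K$ is a global attractor if
\[
\zeta_M\le-10\log\big(4.4\log\tfrac{32}{27}\big)=2.909\ldots .
\]
By Theorems \ref{T1} and \ref{T3}, no larger bound is valid.
\end{exmp}

\section{Conclusions}

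For all coefficients, the number $\zeta^*$ in \eqref{zstar} is the optimal bound on $\de\zeta_M$ for the global attractivity of $K$, when the delays $\tau_j$ are unrestricted. It is given by \eqref{closed}, with the endpoint included in the attractive range, if $\bar A\ge1/2$ and $a^+/a^-\le2+\sqrt3$. For one pair of delays, this covers all $p/\de\ge\sqrt e$.

Outside this range we have no closed formula for $\zeta^*$, only its characterisation and the bounds of Section 3, and we have not settled the case $\de\zeta_M=\zeta^*$. For $m=1$, formula \eqref{closed} fails when $\bar A\le1/4$, and we have not determined for which $\bar A\in(1/4,1/2)$ it holds. Finally, our counterexamples use variable delays, so the optimal bound for constant delays may be larger.

\begin{thebibliography}{99}
\bibitem{BB} L. Berezansky, E. Braverman, A note on stability of Mackey--Glass equations with two delays, \emph{J. Math. Anal. Appl.} 450 (2017), 1208--1228.
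\bibitem{ER19} H. A. El-Morshedy, A. Ruiz-Herrera, Global convergence to equilibria in non-monotone delay differential equations, \emph{Proc. Amer. Math. Soc.} 147 (2019), 2095--2105.
\bibitem{ER24} H. A. El-Morshedy, A. Ruiz-Herrera, Global attractivity for nonautonomous delay-differential equations with mixed monotonicity and two delays, \emph{J. Dynam. Differential Equations} 36 (2024), 757--774.
\bibitem{F} T. Faria, Asymptotic behaviour of general nonautonomous Nicholson equations with mixed monotonicities, arXiv:2309.01514.
\bibitem{FP} T. Faria, H. C. Prates, Global attractivity for a nonautonomous Nicholson's equation with mixed monotonicities, \emph{Nonlinearity} 35 (2022); arXiv:2106.11194.
\bibitem{GBN} W. S. C. Gurney, S. P. Blythe, R. M. Nisbet, Nicholson's blowflies revisited, \emph{Nature} 287 (1980), 17--21.
\bibitem{LTT} E. Liz, V. Tkachenko, S. Trofimchuk, A global stability criterion for scalar functional differential equations, \emph{SIAM J. Math. Anal.} 35 (2003), 596--622.
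\bibitem{LG} X. Long, S. Gong, New results on stability of Nicholson's blowflies equation with multiple pairs of time-varying delays, \emph{Appl. Math. Lett.} 100 (2020), 106027.
\bibitem{W} E. M. Wright, A non-linear difference-differential equation, \emph{J. Reine Angew. Math.} 194 (1955), 66--87.
\bibitem{Y} J. A. Yorke, Asymptotic stability for one dimensional differential-delay equations, \emph{J. Differential Equations} 7 (1970), 189--202.
\end{thebibliography}

\end{document}
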